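\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\xac}{\mathcal X_{ac}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}

\title{Fixed point properties from elementary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arzhantseva, Bridson, Januszkiewicz, Leary, Minasyan and \'Swi\k{a}tkowski
proved that some infinite finitely generated groups fix a point whenever they
act on a finite-dimensional mod-$p$ acyclic space, for any prime $p$. Such a
group can be simple and Kazhdan, and can either be periodic or contain a
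prescribed countable group. We give a short proof of this theorem. Our groups
are quotients of groups of $3\times3$ matrices, and two counting arguments take
the place of hyperbolic groups, simplices of groups and small cancellation
theory.
\end{abstract}

\subjclass[2020]{Primary 20F65; Secondary 20F50, 20H25, 55M35}
\keywords{Acyclic spaces, elementary matrices, property (T), periodic groups}

\maketitle

\section{Introduction}

We use linear algebra and counting to build groups with strong fixed point
properties. Given a prime $p$, call a space \emph{mod-$p$ acyclic} if its
\v Cech cohomology with coefficients in $\F_p$ is that of a point; such a space
is non-empty. Write $\xac$ for the class of Hausdorff spaces of finite covering
dimension that are mod-$p$ acyclic for some $p$. Actions are by homeomorphisms.
Our aim is a new proof of the following theorem of Arzhantseva, Bridson,
Januszkiewicz, Leary, Minasyan and \'Swi\k{a}tkowski \cite[Thm.~1.1]{A}.

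\begin{thm}\label{thm:main}
There is an infinite finitely generated group $Q$ with the following property:
whenever $Q$ acts on a mod-$p$ acyclic space $X\in\xac$, for any prime $p$, the
fixed point set $X^Q$ is mod-$p$ acyclic, and in particular non-empty. Given a
countable group $C$, one can arrange that
\begin{itemize}
\item[(i)] $Q$ is simple,
\item[(ii)] $Q$ has Kazhdan's property (T),
\end{itemize}
and that whichever one prefers of the following holds:
\begin{itemize}
\item[(iii)] $C$ embeds in $Q$;
\item[(iii$'$)] $Q$ is periodic.
\end{itemize}
\end{thm}

This theorem answered a question of Kropholler about actions on contractible
complexes. The proof in \cite{A} has two substantial parts. One develops a
theory of retractible simplices of finite $p$-groups, and uses simplicial
non-positive curvature \cite{JS} to show that their fundamental groups are
hyperbolic. The other finds a common quotient of these groups by small
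cancellation over hyperbolic and relatively hyperbolic groups \cite{Ol,AMO}. We
need neither part.

We do keep the way in which fixed points are detected in \cite{A}. Say that a
group is \emph{$(n,p)$-generated} if it has a finite generating set $S$ such
that every subset of $S$ with at most $n$ elements generates a finite
$p$-group. This property passes to quotients. It is a variant of the generation
property used in \cite{A}; we put no bound on the size of $S$.

\begin{thm}\label{thm:helly}
If an $(n+2,p)$-generated group $G$ acts on a mod-$p$ acyclic space $X\in\xac$
of dimension at most $n$, then $X^G$ is mod-$p$ acyclic.
\end{thm}

Our main observation is that $(n,p)$-generated groups are easy to find. Let
$E_N(R)$ be the group generated by the elementary $N\times N$ matrices over a
ring $R$.

\begin{thm}\label{thm:gen}
Let $R$ be a finitely generated ring of characteristic two. For every $n\ge1$
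and every prime $p$, there is an $N\ge3$ such that $E_N(R)$ is
$(n,p)$-generated.
\end{thm}

To prove this we index the rows and columns by several copies of a large cube
$(\Z/p)^t$. As generators we take the $t$ coordinate translations, together
with some matrices of order $p$ whose supports are small and far apart. No $n$
of the coordinate translations suffice to bring two of these supports into
contact.

The number $N$ depends on $n$ and $p$. To deal with all $n$ and $p$ in a single
group, we use rings that map onto matrix rings of every size.

\begin{thm}\label{thm:quot}
Let $C$ be a countable group. There are two finitely generated simple groups
with property (T), each of them $(n,p)$-generated for all $n$ and $p$, such
that the first contains a copy of $C$ and the second is periodic.
\end{thm}

Theorem~\ref{thm:main} follows. Let $Q$ be either of these groups.
Theorem~\ref{thm:helly} gives the assertion about fixed points. If $Q$ were
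finite, then taking $n=|Q|$ would show it to be a $p$-group for every $p$, and
hence trivial, whereas it is simple.

In Section~\ref{sec:quot} we deduce Theorem~\ref{thm:quot} from
Theorem~\ref{thm:gen}. Theorems \ref{thm:gen} and~\ref{thm:helly} are proved in
Section~\ref{sec:gen}. Besides textbook algebra, we quote three classical
results, all of which are also used in \cite{A}: the embedding of countable
groups in finitely generated simple groups, Smith's fixed point theorem, and
the Mayer--Vietoris property of \v Cech cohomology.

Several of the steps have earlier sources. The proof of
Theorem~\ref{thm:helly} is essentially that of \cite[\S3.6]{A}. Helly-type
arguments for group actions were developed by Farb \cite{Farb} and by Bridson
\cite{Bri}, who exploits commuting conjugates, and Ye \cite{Ye} applied them to
elementary groups. Property (T) for $E_3(R)$ is a theorem of Ershov and
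Jaikin-Zapirain \cite{EJ}; we prove the easy case that we need, by the method
of \cite{DJ,EJ}. Our embedding of $C$ is that of Chatterji and Kassabov
\cite{CK}, with Leavitt's relations \cite{Lea} added to the ring. They use it
to exclude non-trivial actions on more restricted classes of spaces. Obtaining
periodic groups from algebras by a dimension count is an idea of Golod
\cite{Gol}, and our iteration is modelled on the one for large groups due to
Lackenby \cite{Lac} and Olshanskii and Osin \cite{OO}. The ingredients for
which we know no earlier source are Theorem~\ref{thm:gen} and
Lemma~\ref{lem:nil}.

\section{Elementary groups and their simple quotients}\label{sec:quot}

In this section we assume Theorem~\ref{thm:gen} and prove Propositions
\ref{prop:C} and~\ref{prop:per}, which together make up
Theorem~\ref{thm:quot}. Rings are associative, unital, non-zero and of
characteristic two. \emph{Algebras} are taken over the field $k=\F_8$; the size
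of $k$ matters only in Lemma~\ref{lem:T}. We shall twice use the fact that, by
Zorn's lemma, a non-trivial finitely generated group has a simple quotient.

\subsection{Elementary groups}

For $i\ne j$ and $a\in R$, let $e_{ij}(a)$ be the matrix that differs from the
identity by the entry $a$ in position $(i,j)$. The $m\times m$ matrices of this
form generate $E_m(R)$, so a surjection of rings induces a surjection of
elementary groups. With $[g,h]=ghg^{-1}h^{-1}$, we have
\begin{equation}\label{eq:comm}
[e_{ij}(a),e_{jl}(b)]=e_{il}(ab)\qquad(i,j,l\text{ distinct}).
\end{equation}
If $m\ge3$ and $V$ is an additive subgroup of $R$ that contains $1$ and
generates $R$ as a ring, then \eqref{eq:comm} shows that the subgroups
$e_{ij}(V)$ generate $E_m(R)$. Thus $E_m(R)$ is finitely generated if $R$ is.
Note that $E_m(R)$ contains $E_m(\F_2)=\GL_m(\F_2)$, and so contains all
permutation matrices. Finally, for $m,N\ge2$,
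\begin{equation}\label{eq:block}
E_m(M_N(R))\cong E_{mN}(R)\cong E_N(M_m(R)).
\end{equation}
Indeed, the block elementary matrices generate the same group as the
$e_{ij}(a)$ with $i$ and $j$ in different blocks, and by \eqref{eq:comm} the
remaining $e_{ij}(a)$ are commutators of these.

\begin{lemma}\label{lem:T}
If $R$ is a finitely generated algebra, then $E_3(R)$, and hence each of its
quotients, has property (T).
\end{lemma}

\begin{proof}
Let $V$ be a finite $k$-subspace that contains $1$ and generates $R$. By
\eqref{eq:comm}, the finite groups $\Gamma_1=e_{12}(V)$, $\Gamma_2=e_{23}(V)$
and $\Gamma_3=e_{31}(V)$ generate $E_3(R)$. In a given unitary representation,
let $\Pi_i$ be the projection that averages over $\Gamma_i$. Put
$\Delta_i=1-\Pi_i$ and $\kappa=8^{-1/2}$. We claim that
\begin{equation}\label{eq:angle}
(\Delta_i+\Delta_j)^2\ge(1-\kappa)(\Delta_i+\Delta_j)\qquad(i\ne j).
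\end{equation}

By symmetry we may take $(i,j)=(1,2)$. The elements $e_{13}(ab)$ with
$a,b\in V$ generate a finite abelian group that commutes with $\Gamma_1$ and
$\Gamma_2$, so we may work on a subspace where it acts by a character $\chi$.
If $\chi$ is trivial, then $\Delta_1$ and $\Delta_2$ commute and
\eqref{eq:angle} is clear. Otherwise
\[
V_0=\{b\in V:\chi(e_{13}(ab))=1\text{ for all }a\in V\}
\]
is a proper $k$-subspace of $V$. For $a,b\in V$, conjugation by $e_{12}(a)$
fixes the operator $\Pi_1e_{23}(b)\Pi_1$, but by \eqref{eq:comm} it also
multiplies it by $\chi(e_{13}(ab))$. This operator therefore vanishes unless
$b\in V_0$, and averaging over $b$ gives
\[
\|\Pi_1\Pi_2\|^2=\|\Pi_1\Pi_2\Pi_1\|\le|V_0|/|V|\le\kappa^2 .
\]
Any two orthogonal projections satisfy $\|\Pi_1+\Pi_2\|\le1+\|\Pi_1\Pi_2\|$.
Hence $\Delta_1+\Delta_2\ge1-\kappa$, and the claim follows.

Let $\Delta=\Delta_1+\Delta_2+\Delta_3$. Summing \eqref{eq:angle} over the
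three pairs gives $\Delta^2\ge(1-2\kappa)\Delta$. As $2\kappa<1$, the spectrum
of $\Delta$ does not accumulate at $0$. If there are almost invariant vectors,
then $0$ lies in the spectrum, so it is an eigenvalue, and its eigenvectors are
invariant.
\end{proof}

\subsection{Embedding a countable group}

\begin{proposition}\label{prop:C}
Every countable group $C$ embeds in a finitely generated simple group with
property (T) that is $(n,p)$-generated for all $n$ and $p$.
\end{proposition}

\begin{proof}
Every countable group embeds in a finitely generated simple group
\cite[Thm.~IV.3.5]{LS}. Let $\Sigma$ be such a group containing $C\times\Z$,
and let $\sigma\in\Sigma$ have infinite order. Regard $\Sigma$ as a subset of
$\End_k(W)$, where $W=k\Sigma$ is the regular representation. The operator
$\sigma-1$ is injective, so $u(\sigma-1)=1$ for some $u\in\End_k(W)$. An
isomorphism $W\cong W\oplus W$ provides $x_1,x_2,y_1,y_2\in\End_k(W)$ with
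\[
y_ix_j=\delta_{ij},\qquad x_1y_1+x_2y_2=1 .
\]
Let $R$ be the finitely generated algebra generated by $\Sigma$, $u$ and these
four operators. The relations above say that $R^2\cong R$ as right modules.
Hence $M_N(R)\cong R$ for all $N$, and \eqref{eq:block} gives
$E_N(R)\cong E_3(R)$ for all $N\ge3$. By Theorem~\ref{thm:gen}, $E_3(R)$ is
$(n,p)$-generated for all $n$ and $p$. Let $Q$ be a simple quotient of
$E_3(R)$. In view of Lemma~\ref{lem:T}, it remains to embed $\Sigma$ in $Q$.

For $g\in\Sigma$ put $\iota(g)=\diag(1,g,1)$. We have Whitehead's identities
\begin{gather*}
\diag(g,g^{-1})=e_{12}(g)e_{21}(g^{-1})e_{12}(g)\,e_{12}(1)e_{21}(1)e_{12}(1),\\
\iota([g,h])=[\diag(g^{-1},g,1),\diag(1,h,h^{-1})].
\end{gather*}
Since $\Sigma$ is perfect, they show that $\iota(\Sigma)\le E_3(R)$. For every
$a\in R$,
\[
[\iota(\sigma)^{-1},e_{12}(au)]=e_{12}(au(\sigma-1))=e_{12}(a).
\]
Conjugating by permutation matrices, we see that $\iota(\Sigma)$ normally
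generates $E_3(R)$. So the map $\Sigma\to Q$ is non-trivial, and it is
injective because $\Sigma$ is simple.
\end{proof}

\subsection{Periodic quotients}

We shall pass back and forth between the free algebras
\[
F=k\langle x_1,x_2,x_3\rangle\quad\text{and}\quad
A=k\langle x_1,x_2,x_3,z\rangle .
\]
For every $N\ge2$ there is a surjection $F\to M_N(A)$. Indeed, send $x_1$ to
the matrix of an $N$-cycle and $x_2$ to a diagonal matrix unit; these two
generate $M_N(k)$. Then send $x_3$ to a matrix that has all four generators of
$A$ among its entries. The next lemma provides surjections in the other
direction.

\begin{lemma}\label{lem:nil}
Let $b\in M_m(A)$ have zero constant term. Then for some $N\ge2$ there is a
surjection of algebras $\phi:A\to M_N(F)$ such that $\phi(b)\in M_{mN}(F)$ is
nilpotent.
\end{lemma}

The idea is to take a graded module, long enough that a power of $b$ kills its
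lowest degrees, and to close it up into a cycle. Then $b$ cannot travel around
the cycle, although other elements can.

\begin{proof}
Let $D\ge1$ bound the degrees of the entries of $b$. Put $K=D+m+1$ and
$\ell=(K+1)D$. By a \emph{word} we mean a monomial in $x_1,x_2,x_3$, possibly
empty.

\smallskip\noindent\emph{The module.}
Consider the linear functionals $\lambda$ on $A$ that vanish on all monomials
other than the words of length $\ell$. They form a space of dimension $3^\ell$.
Impose the conditions $\lambda(uhw)=0$, where $h$ is an entry of $b^K$, and
$u,w$ are words with $|w|<D$. Since $h$ has no terms of degree less than $K$,
such a condition is vacuous unless $|u|\le\ell-K$. This leaves fewer than
$m^2\,3^{\ell-K+1}\,3^D\le3^\ell$ conditions, so there is a solution
$\lambda\ne0$.

Let $J=\{f\in A:\lambda(Af)=0\}$. This is a proper graded left ideal. It
contains all monomials that involve $z$ or have degree greater than $\ell$, and
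all the products $hw$ above. Thus
\[
M=A/J=M_0\oplus\dots\oplus M_\ell
\]
is a finite-dimensional graded module, on which $\lambda$ induces a non-zero
functional supported on $M_\ell$. Write $\alpha=1+J$, and write $\bar f$ for the
action of $f\in A$ on $M$. Then $\bar z=0$, and:
\begin{itemize}
\item[(a)] $M_j$ is spanned by the vectors $\bar u\alpha$, for words $u$ of
length $j$;
\item[(b)] the functionals $v\mapsto\lambda(\bar wv)$, for words $w$ of length
at most $\ell$, separate the points of $M$, and so span its dual;
\item[(c)] every entry of $b^K$ annihilates $M_0,\dots,M_{D-1}$.
\end{itemize}

\smallskip\noindent\emph{The homomorphism.}
Let $N=\dim M$, and define $\theta\in\End_k(M)$ by
$\theta(v)=\lambda(v)\alpha$. Define $\phi:A\to\End_k(M)\otimes F\cong M_N(F)$
by
\[
\phi(x_i)=\bar x_i\otimes1+\theta\otimes x_i,\qquad\phi(z)=\theta\otimes1 .
\]
The target acts faithfully on $M\otimes F$. The image of each generator maps
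$M_j\otimes F$ into $M_{j+1}\otimes F$, with indices read modulo $\ell+1$. As
$\theta$ vanishes on $M_j$ for $j<\ell$, we have
\begin{equation}\label{eq:short}
\phi(f)=\bar f\otimes1\ \text{ on }M_j\otimes F
\qquad\text{whenever }\deg f\le\ell-j .
\end{equation}

\smallskip\noindent\emph{Surjectivity.}
For words $u,w$ of length at most $\ell$ we have
$\phi(uzw)=\bar u\theta\bar w\otimes1$. Indeed, both sides vanish on
$M_j\otimes F$ unless $j=\ell-|w|$, and in that case we apply \eqref{eq:short}
to $w$ and then to $u$. By (a) and (b), the operators $\bar u\theta\bar w$ span
$\End_k(M)$. So the image of $\phi$ contains $\End_k(M)\otimes1$, and therefore
contains each $\theta\otimes x_i$. Since $\theta\ne0$ and $\End_k(M)$ is simple,
it contains each $1\otimes x_i$. Thus $\phi$ is onto.

\smallskip\noindent\emph{Nilpotence.}
The matrix $\phi(b)$ acts on the direct sum of the spaces
$L_j=(M_j\otimes F)^m$. The entries of $b^K$ have degree at most $\ell-D$, so
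by (c) and \eqref{eq:short}, $\phi(b)^K$ kills $L_0,\dots,L_{D-1}$. For
$D\le j\le\ell$,
\[
\phi(b)L_j\subseteq(L_{j+1}+\dots+L_\ell)+(L_0+\dots+L_{D-1}),
\]
because every monomial in $b$ has degree between $1$ and $D$. By descending
induction on $j$, each $L_j$ is killed by a power of $\phi(b)$.
\end{proof}

\begin{proposition}\label{prop:per}
The group $E_3(F)$ has a simple periodic quotient that is $(n,p)$-generated for
all $n$ and $p$. This quotient is finitely generated and has property (T).
\end{proposition}

\begin{proof}
List the elements of $G_0=E_3(F)$ as $g_1,g_2,\dots$, and the pairs $(n,p)$ as
$(n_1,p_1),(n_2,p_2),\dots$. We construct surjections $G_0\to G_1\to\cdots$
such that each $G_i$ has the form $E_m(F)$ with $m\ge3$, is
$(n_i,p_i)$-generated, and contains $g_i$ as an element of finite order.

Suppose that $G_{i-1}=E_m(F)$. By Theorem~\ref{thm:gen} and \eqref{eq:block},
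there is an $N\ge3$ such that $E_{mN}(A)\cong E_N(M_m(A))$ is
$(n_i,p_i)$-generated. A surjection $F\to M_N(A)$ makes this group a quotient
of $G_{i-1}$. Let $g\in E_{mN}(A)$ be the image of $g_i$. The constant term of
$g$ lies in the finite group $\GL_{mN}(k)$, so some positive power of $g$ has
the form $1+b$, where $b$ has zero constant term. Lemma~\ref{lem:nil} gives a
surjection $\phi:A\to M_{N'}(F)$ with $\phi(b)$ nilpotent. It induces a
surjection of $E_{mN}(A)$ onto $G_i=E_{mNN'}(F)$. The image of $g$ has finite
order, since $(1+\phi(b))^{2^s}=1+\phi(b)^{2^s}=1$ for large $s$.

The direct limit of the $G_i$ is periodic and is $(n,p)$-generated for all $n$
and $p$. It is non-trivial, since otherwise the finitely many generators of
$G_0$ would all die in some $G_i$. Any simple quotient of it has the required
properties, by Lemma~\ref{lem:T}.
\end{proof}

\section{Generating sets whose small subsets generate finite
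$p$-groups}\label{sec:gen}

It remains to prove Theorems \ref{thm:gen} and~\ref{thm:helly}. From the
previous section we use only the facts stated before Lemma~\ref{lem:T}.

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Put $d=p+1$. The group $\GL_d(\F_2)$ is simple and contains a permutation
matrix of order $p$, and by \eqref{eq:comm} it normally generates $E_d(R)$. So
$E_d(R)$ is generated by elements of order $p$. As it is finitely generated,
some finite number $r$ of them suffice. Choose $t\ge1$ so large that
\begin{equation}\label{eq:count}
r(t+1)\,d\,(pt)^n<p^t .
\end{equation}

Let $P=(\Z/p)^t$, with standard basis $\epsilon_1,\dots,\epsilon_t$, and put
$\epsilon_0=0$. Let $N=dp^t$, and index the rows and columns of $N\times N$
matrices by $I=P\times\{1,\dots,d\}$. For $T\subseteq I$, let $E(T)$ be the
subgroup generated by the $e_{xy}(a)$ with $x,y\in T$. Disjoint subsets give
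commuting subgroups. Each $v\in P$ acts on $I$ by translation, and the
corresponding permutation matrix $\pi_v\in E_N(R)$ conjugates $E(T)$ to
$E(v+T)$. Put
\[
T_i=\{(\epsilon_i,1),(0,2),\dots,(0,d)\}\qquad(0\le i\le t).
\]
Each $T_i$ has exactly one point in each of the $d$ orbits of $P$. Choose $r$
generators of order $p$ for each of the groups $E(T_i)\cong E_d(R)$. List all of
these as $a_1,\dots,a_s$, where $s=r(t+1)$, and let $U_j$ be the set $T_i$ for
which $a_j$ was chosen.

Let $B\subseteq P$ consist of the vectors with at most $n$ non-zero
coordinates. Then $B=-B$ and $|B|\le(pt)^n$. Choose $v_1,\dots,v_s\in P$, one
after another, so that
\begin{equation}\label{eq:apart}
(w+v_j+U_j)\cap(v_l+U_l)=\emptyset\qquad(w\in B,\ l\ne j).
\end{equation}
This is possible by \eqref{eq:count}, since each $w\in B$ and each $l<j$
together exclude at most $d$ values of $v_j$. Put
\[
c_j=\pi_{v_j}a_j\pi_{v_j}^{-1}\in E(v_j+U_j),\qquad
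S=\{\pi_{\epsilon_1},\dots,\pi_{\epsilon_t},c_1,\dots,c_s\}.
\]

We first check that $S$ generates $E_N(R)$. The group $\langle S\rangle$
contains every $\pi_v$, hence every $a_j$, and hence every $E(v+T_i)$. For
$x,y\in I$, write $x\sim y$ if $E(\{x,y\})\le\langle S\rangle$. By
\eqref{eq:comm} this is an equivalence relation. The sets $v+T_0$ show that
$(v,1)\sim\dots\sim(v,d)$, and the sets $v+T_i$ show that
$(v+\epsilon_i,1)\sim(v,2)$. So there is only one class, as required.

Now take at most $n$ elements of $S$. Let $P'$ be the subgroup of $P$ generated
by those $\epsilon_i$ for which $\pi_{\epsilon_i}$ is among them; thus
$P'\subseteq B$. The sets
\[
w+v_j+U_j\qquad(w\in P',\ 1\le j\le s)
\]
are pairwise disjoint. For distinct values of $j$ this follows from
\eqref{eq:apart}, and for a single $j$ it holds because $U_j$ meets each orbit
of $P$ only once. Hence the elements $\pi_wc_j\pi_w^{-1}$, which have order $p$,
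commute. They generate a finite $p$-group $H$ normalized by the $p$-group
$\pi_{P'}=\{\pi_w:w\in P'\}$. The chosen elements of $S$ lie in the finite
$p$-group $H\pi_{P'}$.
\end{proof}

\subsection{Fixed point sets}

Fix $p$. In this subsection ``acyclic'' means mod-$p$ acyclic, and
$\widetilde H^*$ is reduced \v Cech cohomology with coefficients in $\F_p$, with
$\widetilde H^{-1}(\emptyset)=\F_p$. We use two facts about a space $X\in\xac$.
\begin{itemize}
\item[(S)] If $X$ is acyclic, then so is the fixed point set of any finite
$p$-group acting on $X$ (Smith's theorem \cite[Thm.~III.7.11]{Bre}).
\item[(MV)] If $Y,Y'\subseteq X$ are closed and acyclic, then
$\widetilde H^j(Y\cap Y')\cong\widetilde H^{j+1}(Y\cup Y')$ for all $j$
(the Mayer--Vietoris sequence; see \cite[Ch.~6]{Sp}).
\end{itemize}
These are the facts on which \cite[\S3.6]{A} rests, and we apply them to the
same spaces. The references work with paracompact spaces, so this standing
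convention is to be understood in the definition of $\xac$, here as in the
proof in \cite{A}.

\begin{lemma}\label{lem:helly}
Let $Y_1,\dots,Y_r$ be closed subsets of $X$. Suppose that every intersection
of at least one and fewer than $r$ of them is acyclic. Then
$\widetilde H^j(\bigcap_iY_i)\cong\widetilde H^{j+r-1}(\bigcup_iY_i)$ for all
$j$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. For $r\ge2$, the
inductive hypothesis shows that $Y=Y_1\cup\dots\cup Y_{r-1}$ is acyclic. Apply
it again to the sets $Y_i\cap Y_r$ with $i<r$, and then use (MV):
\[
\widetilde H^j\bigl(\textstyle\bigcap_iY_i\bigr)
\cong\widetilde H^{j+r-2}(Y\cap Y_r)
\cong\widetilde H^{j+r-1}(Y\cup Y_r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
Let $S$ be a generating set that shows $G$ to be $(n+2,p)$-generated. Suppose
that $X^G$ is not acyclic. Choose a minimal subset $\{s_1,\dots,s_r\}$ of $S$
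whose common fixed point set is not acyclic. By (S) we have $r\ge n+3$. The
fixed point sets $Y_i$ of the $s_i$ are closed, because $X$ is Hausdorff, and
by minimality Lemma~\ref{lem:helly} applies to them. Since
$\widetilde H^j(\bigcap_iY_i)\ne0$ for some $j\ge-1$, the union $\bigcup_iY_i$
has non-zero cohomology in degree $j+r-1\ge n+1$. This is impossible, as the
union is closed in $X$ and so has covering dimension at most $n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The authors of \cite{A} knew no finitely presented group with the fixed point
property of Theorem~\ref{thm:main}. Let $L$ be the Leavitt algebra
$L_{\F_2}(1,2)$. As in the proof of Proposition~\ref{prop:C}, we have
$E_N(L)\cong E_3(L)$ for all $N\ge3$. So the infinite group $E_3(L)$ has this
fixed point property, by Theorems \ref{thm:helly} and~\ref{thm:gen}. A recent
preprint of Khanh \cite{Kh} shows that $E_3(L)\cong L^\times$ is finitely
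presented.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} G. Arzhantseva, M. R. Bridson, T. Januszkiewicz, I. J. Leary,
A. Minasyan and J.~\'Swi\k{a}tkowski, \emph{Infinite groups with fixed point
properties}, Geom. Topol. \textbf{13} (2009), 1229--1263; arXiv:0711.4238.

\bibitem{AMO} G. Arzhantseva, A. Minasyan and D. Osin, \emph{The
SQ-universality and residual properties of relatively hyperbolic groups},
J. Algebra \textbf{315} (2007), 165--177.

\bibitem{Bre} G. E. Bredon, \emph{Introduction to compact transformation
groups}, Academic Press, 1972.

\bibitem{Bri} M. R. Bridson, \emph{Helly-type theorems, CAT(0) spaces, and
actions of automorphism groups of free groups}, arXiv:2505.00943.

\bibitem{CK} I. Chatterji and M. Kassabov, \emph{Examples of finitely presented
groups with strong fixed point properties and property (T)}, arXiv:2601.22907.

\bibitem{DJ} J. Dymara and T. Januszkiewicz, \emph{Cohomology of buildings and
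their automorphism groups}, Invent. Math. \textbf{150} (2002), 579--627.

\bibitem{EJ} M. Ershov and A. Jaikin-Zapirain, \emph{Property (T) for
noncommutative universal lattices}, Invent. Math. \textbf{179} (2010),
303--347.

\bibitem{Farb} B. Farb, \emph{Group actions and Helly's theorem}, Adv. Math.
\textbf{222} (2009), 1574--1588.

\bibitem{Gol} E. S. Golod, \emph{On nil-algebras and finitely approximable
$p$-groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 273--276.

\bibitem{JS} T. Januszkiewicz and J. \'Swi\k{a}tkowski, \emph{Simplicial
nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{104}
(2006), 1--85.

\bibitem{Kh} Huynh Viet Khanh, \emph{General linear and Steinberg groups over
the Leavitt algebra $L_{\F_2}(1,2)$}, arXiv:2609.08428.

\bibitem{Lac} M. Lackenby, \emph{Adding high powered relations to large
groups}, arXiv:math/0512356.

\bibitem{Lea} W. G. Leavitt, \emph{The module type of a ring}, Trans. Amer.
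Math. Soc. \textbf{103} (1962), 113--130.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory},
Springer, 1977.

\bibitem{Ol} A. Yu. Olshanskii, \emph{On residualing homomorphisms and
$G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. \textbf{3}
(1993), 365--409.

\bibitem{OO} A. Yu. Olshanskii and D. V. Osin, \emph{Large groups and their
periodic quotients}, Proc. Amer. Math. Soc. \textbf{136} (2008), 753--759.

\bibitem{Sp} E. H. Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\bibitem{Ye} S. Ye, \emph{Rigidity of matrix group actions on CAT(0) spaces
with possible parabolic isometries and uniquely arcwise connected spaces},
arXiv:2002.05320.

\end{thebibliography}

\end{document}
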